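\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\gg{{\mathbf g}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\title{Local indices, volume and multiplicity of Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the volume of a lattice polytope sharply in terms of the lattice distances of its facets from an interior lattice point, and we determine the largest volume of a Fano polytope of given dimension and maximal local index. We also determine the largest multiplicity of a Fano polytope for every dimension and Gorenstein index. This strengthens B\"auerle's bounds for Fano simplices and proves his conjecture on even Gorenstein indices.
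\end{abstract}

\maketitle

\section{Introduction}

An \emph{IP lattice polytope} is a lattice polytope $\Delta$ with the origin as an interior point. It is \emph{Fano} if its vertices are primitive. Fano polytopes correspond to toric Fano varieties, and the simplices among them to fake weighted projective spaces. The \emph{local index} of a facet is its lattice distance from the origin, and the \emph{Gorenstein index} of $\Delta$ is the least common multiple of the local indices. In dimension $d$ we write $\Vol$ for $d!$ times the euclidean volume.

We begin with the volume. B\"auerle \cite[Thm.~1.1]{Bae} proved the sharp bound $\Vol(\Delta)\le 2t_{g,d}^2/g^2$ for Fano simplices of dimension $d$ and Gorenstein index $g$, where $(d,g)\ne(2,1)$ and
\[
t_{g,1}:=g,\qquad s_{g,j}:=t_{g,j}+1,\qquad t_{g,j+1}:=s_{g,j}t_{g,j}.
\]
We allow arbitrary polytopes, and we use the local indices themselves in place of their least common multiple. With a sequence $\gg=(g_1,g_2,\dots)$ of positive numbers we associate
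\begin{equation}\label{eq:p}
p_0:=1,\qquad \sigma_j:=g_jp_{j-1}+1,\qquad p_j:=\sigma_jp_{j-1}.
\end{equation}
The constant sequence $g$ gives $\sigma_j=s_{g,j}$ and $gp_j=t_{g,j+1}$.

\begin{theorem}\label{thm:local}
Let $\Delta$ be an IP lattice polytope of dimension $d\ge2$ with local indices $g_1\ge g_2\ge\cdots$. If $(d,g_1)=(2,1)$, then $\Vol(\Delta)\le 9$. Otherwise
\[
\Vol(\Delta)\ \le\ (g_d+g_{d+1})\,p_{d-1}^2 .
\]
For all positive integers $g_1\ge\dots\ge g_{d+1}$ there is an IP lattice simplex with these local indices and this volume. It can be chosen Fano if $\gcd(g_1,\dots,g_{d-1})$ is coprime to $g_dg_{d+1}$.
\end{theorem}

For instance, for local indices $(5,1,1,1)$ in dimension three we obtain the sharp bound $3528$, whereas the Gorenstein index alone gives $69192$. If many local indices share a factor, then primitivity of the vertices lowers the volume further. The second theorem measures this effect.

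\begin{theorem}\label{thm:fano}
Let $d\ge2$ and $g>h\ge1$ be integers. Let $\Delta$ be a $d$-dimensional Fano polytope such that each local index divides $g$ or is at most $h$. Then
\[
\Vol(\Delta)\ \le\ \frac{2h\,t_{g,d}^2}{g^2}.
\]
Equality holds precisely when $\gcd(g,h)=1$ and $\Delta$ is isomorphic to the convex hull of the columns of
\[
\begin{bmatrix}
s_{g,1}-g&\cdots&-g&-g&-g\\
\vdots&\ddots&\vdots&\vdots&\vdots\\
-g&\cdots&s_{g,d-1}-g&-g&-g\\
0&\cdots&0&ht_{g,d}/g&-ht_{g,d}/g
\end{bmatrix}.
\]
In particular, the largest volume of a $d$-dimensional Fano polytope of maximal local index $g\ge2$ is $2(g-1)t_{g,d}^2/g^2$.
\end{theorem}

For $g\ge2$, B\"auerle's bound is the special case where $h=1$ and $\Delta$ is a simplex. For $g=1$ it is contained in Theorem~\ref{thm:local}.

We turn to the \emph{multiplicity} $\mult(\Delta)$ of a Fano polytope, the index of the sublattice generated by its vertices. It is the order of the torsion subgroup of the class group of the associated variety. For simplices, \cite[Thm.~1.2]{Bae} gives a bound that is sharp for odd $g$, and \cite[Rem.~1.8]{Bae} conjectures the sharp bound for even $g$. We prove the conjecture and remove the restriction to simplices.

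\begin{theorem}\label{thm:mult}
Fix $d\ge2$ and $g\ge1$, and consider the Fano polytopes of dimension $d$ and Gorenstein index $g$.
\begin{enumerate}
\item Their largest multiplicity is
\[
\begin{cases}
16g^2&\text{if $d=3$ and $g\in\{1,2,4\}$},\\
128&\text{if $(d,g)=(4,1)$},\\
3t_{g,d-1}^2/g&\text{in the remaining cases with $g$ odd},\\
2t_{g,d-1}^2/g&\text{in the remaining cases with $g$ even}.
\end{cases}
\]
It is always attained by a simplex.
\item Among those that are not simplices, the largest multiplicity is $9$ if $(d,g)=(3,1)$, and $2t_{g,d-1}^2/g$ otherwise.
\end{enumerate}
\end{theorem}

We describe the closest earlier work. For $g_1=1$, the bound of Theorem~\ref{thm:local} is due to Nill \cite{Ni} for simplices, and to Kasprzyk \cite{Ka} and Balletti, Kasprzyk and Nill \cite{BKN} for polytopes of dimension at least three. If all local indices are at most $g\ge2$, then $\Vol(\Delta)\le 2t_{g,d}^2/g$ follows from Zou \cite[Thm.~1.2]{Zo} for $d\ge3$ and from Bohnert \cite[Rem.~3.10]{Bo} for $d=2$. This is Theorem~\ref{thm:local} for a constant sequence, and by Theorem~\ref{thm:fano} it is never sharp for Fano polytopes. The maximal local index was studied for polygons by Kasprzyk, Kreuzer and Nill \cite{KKN}. The multiplicity of canonical Fano simplices is bounded sharply in \cite{AKLN}. Rossi \cite{Ro} gives multiplicity estimates that involve data of a covering variety.

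\begin{remark}
We do not determine the largest Fano polytope for every prescribed sequence of local indices that violates the coprimality condition of Theorem~\ref{thm:local}. We also do not treat the Mahler volume, which is the subject of \cite[Thm.~1.3]{Bae}.
\end{remark}

Section~\ref{sec:circuits} introduces circuits, which take over the role of the unit fraction partitions of \cite{Bae}, and constructs the extremal polytopes. Section~\ref{sec:bounds} gives sharp bounds on circuits. In Section~\ref{sec:proj} we pass from circuits to polytopes and show that every polytope has a small projection along a line. Section~\ref{sec:proofs} combines this projection with a longest chord to bound the volume, and with a count of facets to bound the multiplicity.

\section{Polytopes, circuits and product-sum inequalities}\label{sec:circuits}

The aim of this section is Proposition~\ref{prop:ps}. We fix a lattice $N$ of rank $d\ge1$, its dual $M$, and an IP lattice polytope $\Delta\subseteq N_\RR$. Lengths of rational segments are measured with respect to the lattice.

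\begin{remark}\label{rem:proj}
Linearly independent $b=(b_1,\dots,b_e)$ in $M$ define a map $\pi_b\colon N_\RR\to\RR^e$, and $\pi_b\Delta$ is an IP lattice polytope. We use the following facts.
\begin{enumerate}
\item If $e=d$, then $\Vol(\pi_b\Delta)=|\det b|\Vol(\Delta)$.
\item If $b=(b',b'')$ with $b'$ of length $e'$, then $\Vol(\pi_b\Delta)\le\binom{e}{e'}\Vol(\pi_{b'}\Delta)\Vol(\pi_{b''}\Delta)$.
\item Let $e=d-1$, and let $f\ge0$ be a function on a polytope $B\supseteq\pi_b\Delta$ that bounds the lengths of the fibers of $\Delta$. Then $\Vol(\Delta)$ is at most $d\Vol(B)$ times the mean value of $f$ on $B$.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{system} for $\Delta$ is a finite set $W\subseteq M\setminus\{0\}$ that positively spans $M_\RR$, together with \emph{levels} $\ell_w\in\ZZ_{\ge1}$ such that $z_w:=w+\ell_w$ is non-negative on $\Delta$. The \emph{facet system} consists of the primitive inner facet normals with their local indices. A non-increasing sequence $\gg$ of positive integers \emph{dominates} $W$ if the $i$-th largest level is at most $g_i$ for all $i$.

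A \emph{circuit} is a minimal non-empty subset of $W$ that satisfies a linear relation with positive coefficients. Its \emph{dimension} is that of its linear span.
\end{definition}

A circuit $C$ of dimension $e$ has $e+1$ elements $w_1,\dots,w_{e+1}$, any $e$ of which are independent. We write $\ell_i,z_i$ for $\ell_{w_i},z_{w_i}$. There are unique positive numbers $\alpha_i$ with
\[
\frac{z_1}{\alpha_1}+\dots+\frac{z_{e+1}}{\alpha_{e+1}}\ =\ 1.
\]
The numbers $\beta_i:=\ell_i/\alpha_i$ add up to one, so $\alpha_i>1$. We always number $C$ such that $\beta_1\ge\dots\ge\beta_{e+1}$, and we put $R_j:=\sum_{i>j}\beta_i$.

On $\Delta$ we have $0\le z_i\le\alpha_i$. For a proper subset $I$ of the indices, the image of $\Delta$ under $(z_i)_{i\in I}$ lies in a simplex of volume $\prod_{i\in I}\alpha_i$. If $e=d$, then the inequalities $z_i\ge0$ define a simplex $T_C\supseteq\Delta$ with barycentric coordinates $z_i/\alpha_i$. For each $j$ we then have
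\begin{equation}\label{eq:T}
\Vol(T_C)\ =\ \frac1{D_j}\prod_{i\ne j}\frac{\ell_i}{\beta_i},\qquad D_j:=|\det(w_i;\,i\ne j)|.
\end{equation}

Every non-negative relation in $W$ is a sum of non-negative relations supported on circuits. In particular, every element of $W$ lies in a circuit. We call a subspace $L\subseteq M_\RR$ \emph{balanced} if $W\cap L$ positively spans it. In that case we write $\pi_L:=\pi_b$, where $b$ is a basis of the lattice generated by $W\cap L$. Then $W\cap L$ is a system for $\pi_L\Delta$.

\begin{remark}\label{rem:L}
Assume that $W$ has no circuit of dimension $d$, and let $L$ be a proper balanced subspace of maximal dimension $e$. Spans of circuits are balanced, and so are sums of balanced subspaces. Hence all circuits have dimension at most $e$, and any circuit $C\not\subseteq L$ satisfies $L+\lin(C)=M_\RR$. In particular $2e\ge d$. Decompositions of this kind are used in \cite{Ka,BKN,Zo}.
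\end{remark}

The next statement is a weighted form of Averkov's product-sum inequalities \cite{Av}; compare \cite{AKN,Zo}.

\begin{proposition}\label{prop:ps}
For every circuit and every proper subset $I$ of its indices we have
\[
\prod_{i\in I}\frac{1}{\alpha_i}\ \le\ \sum_{j\notin I}\beta_j .
\]
\end{proposition}

\begin{proof}
We may assume $I\neq\emptyset$. The image $B$ of $\Delta$ under $(z_i)_{i\in I}$ is a lattice polytope with the interior point $\ell=(\ell_i)_{i\in I}$. It lies in the simplex $S=\{z\ge0,\ \sum_I z_i/\alpha_i\le1\}$. The ray through $\ell$ leaves $B$ at a point $\theta\ell$ with $\theta>1$, through a facet $F$ with primitive integral inequality $u\le c$. From $u(\ell)<c=\theta u(\ell)$ we get $0<u(\ell)\le c-1$. As $\theta\ell\in S$, this yields
\[
\sum_{i\in I}\beta_i\ \le\ \frac1\theta\ \le\ 1-\frac1c .
\]
Finally, $\conv(0,F)\subseteq S$ gives $c\le\Vol(S)=\prod_I\alpha_i$.
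\end{proof}

Our extremal polytopes come from one construction. It extends the simplices of \cite{LZ,Bae} and the triangles of \cite[Ex.~4.2]{KKN}.

\begin{example}\label{ex:sigma}
Let $\gg=(g_1,\dots,g_n)$ consist of positive integers, put $p:=p_n$, and let $Q\subseteq\RR^r$ be an IP lattice polytope. By \eqref{eq:p} we have $\sum_i g_i/\sigma_i=1-1/p$. Set
\[
\Sigma(\gg,Q)\ :=\ \conv\bigl((\sigma_1e_1-\gg,0),\dots,(\sigma_ne_n-\gg,0),\ \{-\gg\}\times pQ\bigr)\ \subseteq\ \RR^n\times\RR^r,
\]
which is $Q$ itself for $n=0$. The facet inequalities are $x_i\ge-g_i$ and, for each facet inequality $w\ge-\ell$ of $Q$,
\[
w(y)-\ell\sum_i\frac{p}{\sigma_i}x_i\ \ge\ -\ell .
\]
So the local indices are $g_1,\dots,g_n$ together with those of $Q$. Integration over $x$ gives the volume $p^{r+1}\Vol(Q)$. The vectors $\sigma_ie_i-\gg$ have determinant $p(1-\sum g_i/\sigma_i)=1$, so they form a basis of $\ZZ^n$. Since $p\equiv1$ modulo $\gamma:=\gcd(g_1,\dots,g_n)$, a vertex $(-\gg,pq)$ is primitive if and only if $\gamma$ and the entries of $q$ have no common factor. If $Q$ is Fano, then $\Sigma(\gg,Q)$ is thus Fano of multiplicity $p^r\mult(Q)$.
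\end{example}

\section{Sharp bounds on circuits}\label{sec:bounds}

This section leads to Proposition~\ref{prop:circ}. For equal levels, its bounds are of the type obtained by optimization in \cite{AKN,AKLN,Bae,Zo}. To allow different levels, we adapt Soundararajan's majorization argument \cite{So}; see also \cite{AB}.

\begin{lemma}\label{lem:maj}
Let $n\ge0$ and $r\ge1$, let $\beta_1\ge\dots\ge\beta_{n+r}>0$ have sum one, and put $R_j=\sum_{i>j}\beta_i$. Let $a_1,\dots,a_n>0$ satisfy $\beta_1\cdots\beta_j\le a_1\cdots a_jR_j$ for all $j\le n$. Define $\sigma_j,p_j$ from the $a_i$ as in \eqref{eq:p}.
\begin{enumerate}
\item We have $R_j\ge1/p_j$ for $j=0,\dots,n$.
\item If $\sigma_{n+1-j}\ge1+r/j$ for $j=1,\dots,n$, then
\[
\frac{a_1\cdots a_n}{\beta_1\cdots\beta_nR_n}\ \le\ p_n^2 .
\]
If moreover $\sigma_n>1+r$, then equality forces $\beta_i=a_i/\sigma_i$ for all $i\le n$.
\end{enumerate}
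\end{lemma}

\begin{proof}
Consider $y_1\ge\dots\ge y_m>0$ and positive $c_1,\dots,c_m$ with $\sum_{i\ge j}y_i\ge\sum_{i\ge j}c_i$ for all $j$. With $1/y_0:=0$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_i\log\frac{c_i}{y_i}\ \le\ \sum_i\frac{c_i-y_i}{y_i}\ =\ \sum_j\Bigl(\frac1{y_j}-\frac1{y_{j-1}}\Bigr)\sum_{i\ge j}(c_i-y_i)\ \le\ 0 .
\end{equation}
Thus $\prod y_i\ge\prod c_i$, with equality only for $y=c$. We use this with $c_i:=a_i/\sigma_i=1/p_{i-1}-1/p_i$.

For (i), suppose that $j$ is minimal with $R_j<1/p_j$. For all $i\le j$ we have $\beta_i+\dots+\beta_j=R_{i-1}-R_j>c_i+\dots+c_j$. Then \eqref{eq:abel} gives $\beta_1\cdots\beta_j\ge a_1\cdots a_j/p_j>a_1\cdots a_jR_j$, a contradiction.

For (ii), put $c_{n+1}:=1/p_n$ and let $y$ be the decreasing rearrangement of $\beta_1,\dots,\beta_n,R_n$. The last $j$ entries of $c$ add up to $1/p_{n+1-j}$. The last $j$ entries of $y$ add up either to $R_{n+1-j}\ge1/p_{n+1-j}$, or to
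\[
\beta_{n+1-j}+\dots+\beta_n\ \ge\ \frac{j}{j+r}R_{n-j}\ \ge\ \frac{j}{j+r}\cdot\frac{\sigma_{n+1-j}}{p_{n+1-j}}\ \ge\ \frac1{p_{n+1-j}} .
\]
So \eqref{eq:abel} gives the bound, and equality forces $y=c$. If $\sigma_n>1+r$, then the last display for $j=1$ shows $\beta_n>c_{n+1}$. In the case of equality we therefore have $y_{n+1}=R_n$ and $\beta_i=c_i$.
\end{proof}

\begin{definition}
For a non-increasing sequence $\gg$ of positive integers and $e\ge1$ we put
\[
V_e:=(g_e+g_{e+1})p_{e-1}^2,\qquad\text{except that } V_2:=9\text{ if }g_1=1.
\]
For the constant sequence $g$ and $e\ge2$ we put $U_e:=3gp_{e-2}^2$, except that $U_3:=16g^2$ for $g\le2$ and $U_4:=128$ for $g=1$. We call these three pairs $(e,g)$ \emph{exceptional}.
\end{definition}

In all cases we have
\begin{equation}\label{eq:UV}
2p_{e-1}^2\le V_e<2p_e,\qquad 3gp_{e-2}^2\le U_e\le4gp_{e-2}^2 .
\end{equation}
In particular, $V_e$ and $U_e$ increase with $e$.

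\begin{proposition}\label{prop:circ}
Let $C$ be an $e$-dimensional circuit in a system dominated by $\gg$.
\begin{enumerate}
\item We have $R_j\ge1/p_j$ for $j\le e$.
\item Unless $(e,g_1)=(2,1)$, we have $g_1\cdots g_{e-1}\le p_{e-1}^2\,\beta_1\cdots\beta_{e-1}R_{e-1}$.
\item The product of the $e$ smallest $\alpha_i$ is at most $V_e$.
\item For $i\ne j$ we have $\min(\alpha_i,\alpha_j)^2\le2g_1V_e$.
\item Let $\gg$ be the constant sequence $g$ and $e\ge2$. Then $g^{e-1}/(\beta_1\cdots\beta_{e-1})\le U_e$. If $(e,g)$ is not exceptional, then the left hand side is at most $gp_{e-2}^2R_{e-2}/\beta_{e-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ps} we have $\beta_1\cdots\beta_j\le g_1\cdots g_jR_j$ for $j\le e$. So Lemma~\ref{lem:maj} applies with $a_i=g_i$ and gives (i). It also gives (ii), with $r=2$, because $\sigma_1\ge2$ and $\sigma_j\ge3$ for $j\ge2$.

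For (iii) and (iv) we use the inequality
\begin{equation}\label{eq:med}
\min(\alpha_i,\alpha_j)\ \le\ \frac{\ell_i+\ell_j}{\beta_i+\beta_j}\qquad(i\ne j).
\end{equation}
It bounds the product in (iii) by $\ell_1\cdots\ell_{e-1}(\ell_e+\ell_{e+1})/(\beta_1\cdots\beta_{e-1}R_{e-1})$. The numerator is at most $g_1\cdots g_{e-1}(g_e+g_{e+1})$, so (iii) follows from (ii). For $(e,g_1)=(2,1)$ we have $\beta_1\in[\frac13,\frac12]$, and the quotient is at most $9$.

In (iv) we may assume that $\alpha_i,\alpha_j$ are the two largest. Let $A$ be the product of the others. Then $\min(\alpha_i,\alpha_j)$ is at most $2g_1A$ by \eqref{eq:med} and Proposition~\ref{prop:ps}, and at most $V_e/A$ by (iii).

For (v), note that $\beta_{e-1}\ge R_{e-2}/3$. If $(e,g)$ is not exceptional, then Lemma~\ref{lem:maj}(ii) applies with $r=3$ and gives both claims. If $e=3$ and $g\le2$, then $\beta_1\in[\frac14,\frac23]$, so $\beta_1\beta_2\ge\beta_1R_1/3\ge1/16$. Let $(e,g)=(4,1)$. Then $\beta_1\in[\frac15,\frac12]$, so $\beta_1R_1^2\ge1/8$. From $R_2\ge1/6$ we get $\beta_2\le3R_2$, hence $\beta_2/R_1\in[\frac14,\frac34]$. Thus $\beta_2R_2\ge3R_1^2/16$ and $\beta_1\beta_2\beta_3\ge1/128$.
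\end{proof}

\section{Volumes and projections}\label{sec:proj}

We now bound the volume of $\Delta$ and the volume of a suitable projection of $\Delta$.

\begin{proposition}\label{prop:vol}
If $\Delta$ has a system $W$ dominated by $\gg$, then $\Vol(\Delta)\le V_d$.
\end{proposition}

\begin{proof}
If $W$ has a circuit of dimension $d$, then the claim follows from \eqref{eq:T} and Proposition~\ref{prop:circ}(iii). This covers $d=1$. We assume that there is no such circuit and use induction on $d$.

Let $d=2$. There are two independent circuits of dimension one. They confine $\Delta$ to a parallelogram of volume at most $2(g_1+g_4)(g_2+g_3)$. This is at most $V_2$, as $4g_1\le(g_1+1)^2$.

Let $d=3$. We first show
\begin{equation}\label{eq:dim3}
\Vol(\Delta)\ \le\ 2\Lambda V_2,\qquad\text{where }\Lambda:=(g_1+1)(g_2+g_3).
\end{equation}
Suppose that some one-dimensional circuit lies outside a balanced plane $L$. Then the fibers of $\pi_L$ have length at most $g_1+g_2$, and $\Vol(\Delta)\le3(g_1+g_2)V_2\le2\Lambda V_2$. This applies in particular if all circuits are one-dimensional.

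Otherwise take a two-dimensional circuit $C'$ and $w_a,w_b\in W$ on opposite sides of $\lin(C')$. Some positive combination of $w_a,w_b$ lies in $\lin(C')$, and its negative is a positive combination of at most two elements of $C'$. By our assumptions exactly one element $w_c$ occurs. So $C=\{w_a,w_b,w_c\}$ is a circuit. By symmetry we may assume $\alpha_c\le\alpha_c'$, where $\alpha'_c$ refers to $C'$. Proposition~\ref{prop:ps} gives $\beta_a+\beta_b\ge1/(\ell_c+1)$, so by \eqref{eq:med}
\[
\min(\alpha_a,\alpha_b)\ \le\ (\ell_a+\ell_b)(\ell_c+1)\ \le\ \Lambda .
\]
The second inequality holds because exchanging $\ell_c$ with $\ell_a$ changes the middle term by $(\ell_a-\ell_c)(\ell_b-1)$. Project by the two elements of $C'$ with the smallest $\alpha'_i$. The image lies in a triangle of volume at most $V_2$, on which $z_c/\alpha'_c$ is a barycentric coordinate. The fibers have length at most
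\[
\min(\alpha_a,\alpha_b)(1-z_c/\alpha_c)\ \le\ \Lambda(1-z_c/\alpha'_c).
\]
The right hand side has mean value $2\Lambda/3$, which proves \eqref{eq:dim3}.

For $g_1=1$ we have $2\Lambda V_2=72=V_3$. For $g_1\ge2$, the inequality $2\Lambda V_2\le V_3$ follows from $4g_2^2(g_1+1)\le(g_2(g_1+1)+1)^2$. The latter is clear for $g_1\ge3$, and for $g_1=2$ it reads $12\le16$ or $48\le49$.

Let $d\ge4$. Take $L,e,C$ as in Remark~\ref{rem:L}, and write $p:=p_{d-2}$ and $a:=g_{d-1}$. We have $V_d\ge2p^2(ap+1)^2$. If $e=d-1$, then $C$ has elements $w_i,w_j$ on both sides of $L$, and the fibers of $\pi_L$ have length at most $\min(\alpha_i,\alpha_j)$. Proposition~\ref{prop:circ}(iv) and $V_{d-1}\le2ap^2$ give
\[
\Vol(\Delta)\ \le\ d\sqrt{2g_1}\,V_{d-1}^{3/2}\ \le\ 4d\sqrt{g_1}\,a^{3/2}p^3 .
\]
Since $(ap+1)^2>ap(ap+2)\ge a^{3/2}p(p+2)$, it suffices to have $p+2\ge2d\sqrt{g_1}$. For $d=4$ this follows from $p_2\ge(g_1+1)(g_1+2)$, and $p+2$ at least doubles when $d$ increases by one.

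If $e\le d-2$, omit from $C$ an element with the largest $\alpha_i$, and choose among the others a basis modulo $L$. Remark~\ref{rem:proj}, Proposition~\ref{prop:circ}(iii) and \eqref{eq:UV} give
\[
\Vol(\Delta)\ \le\ \binom de V_{d-2}^2\ <\ 2^{d+1}p^2\ \le\ 2p^2(p+1)^2\ \le\ V_d.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:shadow}
Let $d\ge2$ and let $W$ be a system for $\Delta$ with all levels at most $g$. Then the lattice generated by $W$ contains linearly independent $b=(b_1,\dots,b_{d-1})$ with $\Vol(\pi_b\Delta)\le U_d$.
\end{proposition}

\begin{proof}
If there is a circuit of dimension $d$, take $b=(w_1,\dots,w_{d-1})$ and use Proposition~\ref{prop:circ}(v). Otherwise take $L,e,C$ as in Remark~\ref{rem:L}. If $e=d-1$, then $\Vol(\pi_L\Delta)\le V_{d-1}\le U_d$.

Let $e\le d-2$, so that $d\ge4$. Omit the last element of $C$, choose among the others a basis modulo $L$, and drop the last member of this basis. We obtain $d-1-e$ elements of $C$, none of which is among its last two. Let $b$ consist of these and a basis of the lattice generated by $W\cap L$. By Remark~\ref{rem:proj} and Propositions~\ref{prop:circ}(v) and~\ref{prop:vol},
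\[
\Vol(\pi_b\Delta)\ \le\ \binom{d-1}{e}V_eU_e .
\]
For $d=4$ this is $9gV_2$, which is $81<U_4$ if $g=1$ and less than $18gp_2\le U_4$ otherwise. For $(d,g)=(5,1)$ we have $e=3$, and the value is $4608<5292=U_5$. In the remaining cases $2^{d+1}\le3s_{g,d-2}$ holds. Using \eqref{eq:UV} and $p_{d-2}>s_{g,d-2}p_{d-4}^2$, we get
\[
\binom{d-1}{e}V_eU_e\ \le\ 2^{d+1}gp_{d-2}p_{d-4}^2\ \le\ 3gp_{d-2}^2\ =\ U_d.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:local}--\ref{thm:mult}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The bound is Proposition~\ref{prop:vol} for the facet system. The remaining assertions follow from Example~\ref{ex:sigma} with $n=d-1$ and $Q=[-g_{d+1},g_d]$.
\end{proof}

From now on $p_j$, $V_e$ and $U_e$ refer to the constant sequence $g$. The bound of Theorem~\ref{thm:fano} is then $2hp_{d-1}^2$. By Example~\ref{ex:sigma}, the simplex displayed in that theorem has this volume and local indices $g,\dots,g,h,h$, and it is Fano exactly when $\gcd(g,h)=1$.

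We prepare the rest of the proof with two lemmas, both for the facet system of a polytope $\Delta$ as in Theorem~\ref{thm:fano}. The first one uses primitivity in the same way as \cite[Lemma~4.1]{Bae}. The second one finds a suitable vertex or shows that all chords are short.

\begin{lemma}\label{lem:vertex}
If $d$ facets with independent normals $w_1,\dots,w_d$ pass through a vertex of $\Delta$, then $\ell_1\cdots\ell_d\le hg^{d-1}|\det(w_1,\dots,w_d)|$.
\end{lemma}

\begin{proof}
This is clear if some $\ell_i$ is at most $h$. Otherwise all $\ell_i$ divide $g$. With $\gamma:=\gcd(\ell_1,\dots,\ell_d)$, the number $\ell_1\cdots\ell_d/\gamma$ then divides $g^{d-1}$. The vertex belongs to a basis of $N$, and each $w_i$ takes a multiple of $\gamma$ on it. So $\gamma$ divides the determinant.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $\lambda$ be the largest length of a rational segment in $\Delta$. There is a circuit $C$ with one of the following properties:
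\begin{enumerate}
\item[(a)] $C$ has dimension $d$, and the facets of $w_1,\dots,w_d$ meet in a vertex of $\Delta$;
\item[(b)] $C$ has dimension $d$, and $\lambda\le g/\beta_{d-1}\le3gp_{d-2}$;
\item[(c)] $C$ has dimension less than $d$, and $\lambda\le2gp_{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many primitive $y\in N$ occur as directions of segments of length at least one in $\Delta$. So the maximum is attained by some segment $[q,q+\lambda y]$. For this $y$, the pair $(q,\lambda)$ maximizes $\lambda$ subject to
\[
z_w(q)\ \ge\ \lambda\max(0,-w(y))\qquad\text{for all }w\in W.
\]
Linear programming duality gives a non-negative relation among the $w$ whose constraints are tight, involving some $w$ with $w(y)\ne0$. Hence there is a circuit $C$ of tight constraints that does not vanish on $y$. Let $e$ be its dimension. The facet of $w_i\in C$ contains $q$ if $w_i(y)\ge0$, and it contains $q+\lambda y$ if $w_i(y)\le0$.

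If $e=d$ and $w_1,\dots,w_{d-1}$ vanish on $y$, then one endpoint of the segment gives~(a). Otherwise we use that $w_i(y)\ne0$ implies $\lambda\le\alpha_i\le g/\beta_i$. For $e=d$ we get $\lambda\le g/\beta_{d-1}\le3g/R_{d-2}$. For $e<d$ we get $\lambda\le g/\beta_e\le2g/R_{e-1}$, because at least two $w_i$ are non-zero on $y$. Proposition~\ref{prop:circ}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano} for $d=2$]
For an edge with normal $w$ and local index $\ell$, let $a$ be the maximum of $w$ on $\Delta$. Choose an edge with $a/\ell$ minimal. The length $f(x)$ of $\Delta\cap\{w=x\}$ is concave on $[-\ell,a]$. An adjacent edge with data $w',\ell'$ bounds the chord $\{w=0\}$ on one side by $\ell'/|\det(w,w')|$, which is at most $hg/\ell$ by Lemma~\ref{lem:vertex}. So $f(0)\le2hg/\ell$.

Assume $a\le\ell$. Bounding $f$ by a tangent at $0$, which is non-negative at $a$, we obtain
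\[
\Vol(\Delta)\ \le\ f(0)\frac{(\ell+a)^2}{a}\ \le\ 2hg\frac{(\ell+1)^2}{\ell}\ \le\ 2h(g+1)^2 .
\]
Equality requires that $\ell=g$ and $a=1$, that $f$ is affine with $f(1)=0$, and that the chord through the origin is $[-h,h]$. Then $\Delta\cong\conv((1,0),(-g,\pm h(g+1)))$, as claimed.

Assume $a>\ell$. The maximum of $w$ is attained at a single vertex, since an edge there would have ratio $\ell/a<a/\ell$. The normals $w_2,w_3$ at this vertex form a circuit $C$ with $w_1:=w$, and $\beta_1=\ell/(\ell+a)<1/2$. Minimality of $a/\ell$ gives $\beta_2,\beta_3\le\beta_1$. Hence $\beta_1\ge1/3$ and $\beta_2\beta_3\ge\beta_1(1-2\beta_1)$. By \eqref{eq:T} and Lemma~\ref{lem:vertex} we have $\Vol(T_C)\le hg/(\beta_2\beta_3)$. The part of $T_C$ with $w\ge\ell$ is similar to $T_C$ with ratio $1-2\beta_1$. By concavity, the part of $\Delta$ with $|w|\le\ell$ has volume at most $4\ell f(0)$. Thus
\[
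\Vol(\Delta)\ \le\ 8hg+hg\,\frac{1-2\beta_1}{\beta_1}\ \le\ 9hg\ \le\ 2h(g+1)^2 .
\]
Equality would force $(g,h)=(2,1)$, all $\beta_i=1/3$ and $\Delta=T_C$. This triangle would have volume $18$ and hence multiplicity $6$. That is excluded by Theorem~\ref{thm:mult}, whose proof below does not use Theorem~\ref{thm:fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano} for $d\ge3$]
Take $\lambda$ and $C$ from Lemma~\ref{lem:chord}.

\emph{Step 1: case (a).} By \eqref{eq:T}, Lemma~\ref{lem:vertex} and Proposition~\ref{prop:circ}(ii),
\[
\Vol(\Delta)\ \le\ \Vol(T_C)\ \le\ \frac{hg^{d-1}}{\beta_1\cdots\beta_d}\ \le\ \frac{2hg^{d-1}}{\beta_1\cdots\beta_{d-1}R_{d-1}}\ \le\ 2hp_{d-1}^2 .
\]
Assume equality. Then $\Delta=T_C$ and $\beta_d=\beta_{d+1}$, and Lemma~\ref{lem:maj}(ii) gives $\beta_i=g/s_{g,i}$ for $i<d$. Proposition~\ref{prop:ps} with $I=\{1,\dots,d-1\}$ forces $\ell_i=g$ and hence $\alpha_i=s_{g,i}$ for $i<d$. The map $(w_1,\dots,w_{d-1})$ thus sends the vertices opposite to these facets to the basis $s_{g,i}e_i-\gg$ of $\ZZ^{d-1}$. So we can extend it to an isomorphism $N\cong\ZZ^d$ under which these vertices have last coordinate zero. Since $\beta_d=\beta_{d+1}$, the other two vertices are $(-\gg,\pm c)$. The volume is $2cp_{d-1}$, so $c=hp_{d-1}$ and $\Delta$ is the displayed simplex.

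In cases (b) and (c) we show the strict inequality $\Vol(\Delta)<2p_{d-1}^2$.

\emph{Step 2: $d\ge4$.} Here $9d\le2p_{d-2}$ holds, because $g\ge2$ gives $p_2\ge21$. By Proposition~\ref{prop:shadow},
\[
\Vol(\Delta)\ \le\ d\lambda U_d\ \le\ 9dg^2p_{d-2}^3\ \le\ 2g^2p_{d-2}^4\ <\ 2p_{d-1}^2 .
\]

\emph{Step 3: $d=3$.} Put $K:=g^2(g+1)^3$. Comparing with $2p_2^2=2(g+1)^2(g^2+g+1)^2$, we find $8K<2p_2^2$ for $g\ge2$ and $9K<2p_2^2$ for $g\ge3$. If there is no circuit of dimension three, then \eqref{eq:dim3} gives $\Vol(\Delta)\le8K$. Otherwise, in case (c), replace $C$ by any circuit of dimension three. In both cases we then have $\lambda\le\max(g/\beta_2,\,2t)$, where $t:=g(g+1)$. Put $\theta:=\beta_2/R_1\ge1/3$, and recall that $R_1\ge1/(g+1)$.

Let $\theta\ge1/2$. Then $\lambda\le2t$ and $\beta_1\in[\frac13,\frac g{g+1}]$. Hence $\beta_1R_1\ge g/(g+1)^2$ and $\alpha_1\alpha_2\le g(g+1)^2/\theta$. Moreover $\beta_3\ge(1-\theta)R_1/2$, so $\alpha_3\le2t/(1-\theta)$. Project by $(w_1,w_2)$ and put $\xi:=1-z_1/\alpha_1-z_2/\alpha_2$. The fibers have length at most
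\[
\min(\lambda,\alpha_3\xi)\ \le\ 2t\min\Bigl(1,\frac{\xi}{1-\theta}\Bigr).
\]
On the triangle $z_1,z_2,\xi\ge0$, the last minimum has mean value $(1+\theta+\theta^2)/3$. So $\Vol(\Delta)\le2K(\theta^{-1}+1+\theta)\le7K$.

Let $\theta<1/2$. From $\beta_1\in[\frac14,\frac g{g+1}]$ we get $\beta_1R_1^2\ge g/(g+1)^3$, and thus
\begin{equation}\label{eq:nine}
\Vol(T_C)\ \le\ \frac{g^3}{\beta_1\beta_2\beta_3}\ \le\ K\frac{R_1^2}{\beta_2\beta_3}\ \le\ \frac{2K}{\theta(1-\theta)}\ \le\ 9K .
\end{equation}
This settles $g\ge3$.

\emph{Step 4: $d=3$, $g=2$ and $\theta<1/2$.} Here $K=108$. Suppose that $\Vol(\Delta)\ge2p_2^2=882$. By \eqref{eq:T} and \eqref{eq:nine} we must have $\ell_1=\ell_2=\ell_3=2$ and $D_4=1$. So $w_4=-q_1w_1-q_2w_2-q_3w_3$ with positive integers $q_i$, and $\beta$ is proportional to $(q_1,q_2,q_3,\ell_4/2)$. Now $\theta<1/2$ gives $q_2=q_3$, so $R_1^2/(\beta_2\beta_3)=(2+\ell_4/(2q_2))^2$. By \eqref{eq:nine} this forces $q_2=1$ and $\ell_4=2$. From $\beta_1\le2/3$ we get $q_1\le6$. The volume of $T_C$ is $8(q_1+3)^3/q_1$, which is less than $820$ for $q_1\le5$. Hence $q_1=6$.

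In the coordinates $w_1,w_2,w_3$, the only lattice point of $T_C$ with $w_1>0$ is the vertex $v=(1,-2,-2)$. So $v\in\Delta$. The vertex $(-2,-2,-2)$ of $T_C$ is not primitive. Hence $\Delta$ has a facet normal $w$ whose inequality fails somewhere on $T_C$. In particular $w\ne\pm w_1$, and $w\ge-2$ holds on $\Delta$. Let a bar denote restriction to the plane $w_1=0$, so that $\bar w\ne0$ and $\bar w_2+\bar w_3+\bar w_4=0$.

Assume $\bar w=\bar w_j$ for some $j\in\{2,3,4\}$. Then $w=w_j+cw_1$ with $c\ne0$, and evaluating at $v$ gives $c\ge1$. By convexity, $w_j+w_1\ge-2$ holds on $\Delta$. So $\Delta$ lies in a simplex of the above form with $q_1=5$, a contradiction.

Otherwise $\bar w=a\bar w_i+b\bar w_j$ with distinct $i,j\in\{2,3,4\}$ and integers $a\ge b\ge0$, $a+b\ge2$. If $b=0$, then $\bar w_i\ge-1$ holds on the slice $\Delta_0:=\Delta\cap\{w_1=0\}$. If $b\ge1$, then $\bar w_i+\bar w_j$ is a convex combination of $\bar w,\bar w_i,\bar w_j$, so $\bar w_i+\bar w_j\ge-2$ holds on $\Delta_0$. The corresponding slice of $T_C$ has volume $36$, and these inequalities reduce it to $25$ and $32$, respectively.

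By the Brunn--Minkowski inequality, the square root of $\Vol(\Delta\cap\{w_1=x\})$ is bounded by an affine function $\psi\ge0$ on $[-2,1]$ with $\psi(0)^2\le32$. The integral of $\psi^2$ is convex in the slope. Comparing the two extreme slopes, we see that it is largest for $\psi(x)=\psi(0)(1-x)$. So
\[
\Vol(\Delta)\ \le\ 3\cdot32\int_{-2}^1(1-x)^2\,dx\ =\ 864\ <\ 882 ,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $N_0\subseteq N$ be the sublattice generated by the vertices of $\Delta$, and put $\mu:=[N:N_0]$. The polytope
\[
P\ :=\ \{u\in M_\RR;\ \langle u,v\rangle\ge-g\text{ for all }v\in\Delta\}
\]
is an IP lattice polytope. Its facets $F_v$ correspond to the vertices $v$ of $\Delta$. These vertices form a system for $P$ with all levels equal to $g$, and we apply the preceding sections to it.

Let $b=(b_1,\dots,b_{d-1})$ be independent in $N_0$ and span the hyperplane $H$. The facets $F_v$ with $v$ strictly on one chosen side of $H$ project to a subdivision of $\pi_bP$. As $v$ is primitive, $\pi_b(M\cap v^\perp)$ has index $|\det(b,v)|$ in $\ZZ^{d-1}$. Summing over these $v$, we get
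\begin{equation}\label{eq:count}
\Vol(\pi_bP)\ =\ \sum_v|\det(b,v)|\,\Vol(F_v).
\end{equation}
Here each determinant is a positive multiple of $\mu$, and each $\Vol(F_v)$ is a positive integer. With Proposition~\ref{prop:shadow} we obtain $\mu\le U_d$.

\emph{Step 1: $\Delta$ is not a simplex.} We show $\mu\le V_{d-1}$, which is the bound in (ii). Since $U_d\le2V_{d-1}$, we may assume $\mu>U_d/2$. Take $b$ from Proposition~\ref{prop:shadow}. By \eqref{eq:count} there is exactly one vertex $v$ on each side of $H$, and $\Vol(F_v)=1$. So $\pi_bP=\pi_bF_v$ is a simplex. The remaining vertices of $\Delta$ lie in $H$ and define distinct facets of $\pi_bP$. There are at least $d$ of them, so they define all its facets. Thus $H$ is balanced. Now \eqref{eq:count} and Proposition~\ref{prop:vol} give $\mu\le\Vol(\pi_HP)\le V_{d-1}$.

\emph{Step 2: $\Delta$ is a simplex.} In view of $\mu\le U_d$, we may assume that $g$ is even and $(d,g)\ne(3,2)$. Suppose that $\mu>2gp_{d-2}^2$. We show that then $(d,g)=(3,4)$ and $\mu\le256$.

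The vertices $v_1,\dots,v_{d+1}$ form a circuit $C$ with $T_C=P$. The vertices $u_i\in M$ of $P$ satisfy $\langle u_i,v_j\rangle=\alpha_i\delta_{ij}-g$, so the $\alpha_i$ are integers. Let $q_1\ge\dots\ge q_{d+1}$ be the coprime positive integers with $\sum q_iv_i=0$. Then $|\det(v_j;\,j\ne i)|=\mu q_i$ and $\alpha_iq_i=g\sum_jq_j$. Formula \eqref{eq:count} for $b=(v_1,\dots,v_{d-1})$ and Proposition~\ref{prop:circ}(v) give
\[
\mu q_d\Vol(F_{v_{d+1}})\ =\ \alpha_1\cdots\alpha_{d-1}\ \le\ gp_{d-2}^2\,\frac{q_{d-1}+q_d+q_{d+1}}{q_{d-1}} .
\]
The right hand side is less than $2\mu$. So $q_d=q_{d+1}=1$ and $\mu=\alpha_1\cdots\alpha_{d-1}$. The same inequality then forces $q_{d-1}=1$. In particular $\alpha_{d-1}=g\sum q_j$ is even, and so is $\mu$.

Assume that $\alpha_1,\dots,\alpha_{d-2}$ are all odd. We generalize the parity obstruction of \cite[Prop.~4.3]{Bae}. The numbers $q_1,\dots,q_{d-2}$ are even, so $v_{d-1}+v_d+v_{d+1}\in2N_0$. As $\mu$ is even, there is $v\in N\setminus N_0$ with $2v=\sum c_iv_i$ and $c_i\in\{0,1\}$. Pairing with $u_i$ shows that $c_i\alpha_i$ is even, so $c_i=0$ for $i\le d-2$. Therefore $2v$ is congruent modulo $2N_0$ to zero or to one of $v_{d-1},v_d,v_{d+1}$. The first contradicts $v\notin N_0$, and the second contradicts primitivity.

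So $d\ge3$, and one of $\alpha_1,\dots,\alpha_{d-2}$ is even. Then
\[
\alpha_1\cdots\alpha_{d-2}R_{d-2}\ =\ \alpha_1\cdots\alpha_{d-2}\Bigl(1-\sum_{i\le d-2}\frac g{\alpha_i}\Bigr)
\]
is a positive even integer, which gives $\beta_1\cdots\beta_{d-2}\le\frac12g^{d-2}R_{d-2}$. Put $t:=t_{g,d-2}$ and assume $t\ge6$. Lemma~\ref{lem:maj}(ii) applies with $r=3$ and $(a_i)=(g,\dots,g,g/2)$, for which $\sigma_{d-2}=t/2+1\ge4$. It yields the contradiction
\[
\mu\ =\ \frac{3g^{d-1}}{\beta_1\cdots\beta_{d-2}R_{d-2}}\ \le\ \tfrac32\,gp_{d-3}^2(t+2)^2\ \le\ 2gp_{d-3}^2(t+1)^2\ =\ 2gp_{d-2}^2 .
\]
Hence $t<6$, which means $(d,g)=(3,4)$. In this case $\alpha_1\ge6$, so $\beta_1\in[\frac14,\frac23]$ and $\mu=48/(\beta_1R_1)\le256$. Since $V_{d-1}$ never exceeds the value listed in (i), all upper bounds are proved.

\emph{Step 3: sharpness.} The following Fano polytopes have Gorenstein index $g$:
\[
\begin{array}{llll}
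\text{vertices}&\text{condition}&\text{local indices}&\mult\\ \hline
(1,0),\ (1,3g),\ (-2,-3g)&g\text{ odd}&1,g,g&3g\\
(1,0),\ (-1,\pm2g)&&1,g,g&2g\\
(\pm1,\pm g)&&1,1,g,g&2g\\
(1,0,0),\ (1,4g,0),\ (1,0,4g),\ (-3,-4g,-4g)&3\nmid g&1,g,g,g&16g^2
\end{array}
\]
Apply Example~\ref{ex:sigma} to the three polygons $Q$, with $n=d-2$ and all $g_i=g$. We obtain simplices of multiplicity $3gp_{d-2}^2$ and $2gp_{d-2}^2$, and a polytope with $d+2$ vertices of multiplicity $2gp_{d-2}^2$. Note that $gp_{d-2}^2=t_{g,d-1}^2/g$. The tetrahedron covers $d=3$ and $g\in\{1,2,4\}$. Applying Example~\ref{ex:sigma} to it with $n=g=1$ gives multiplicity $128$ in dimension four. Finally, the pyramid with the vertices
\[
(1,0,0),\quad(1,3,0),\quad(-2,-3,0),\quad(1,0,3),\quad(-2,0,-3)
\]
has Gorenstein index one and multiplicity $9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} F.~Ambro, M.~Barcau, \emph{On representations by Egyptian fractions}, arXiv:1412.3263.

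\bibitem{Av} G.~Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. 26 (2012).

\bibitem{AKLN} G.~Averkov, A.~Kasprzyk, M.~Lehmann, B.~Nill, \emph{Sharp bounds on fake weighted projective spaces with canonical singularities}, arXiv:2105.09635.

\bibitem{AKN} G.~Averkov, J.~Kr\"umpelmann, B.~Nill, \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. 274 (2015).

\bibitem{BKN} G.~Balletti, A.~Kasprzyk, B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma 10 (2022), e109.

\bibitem{Bae} A.~B\"auerle, \emph{Sharp volume and multiplicity bounds for Fano simplices}, arXiv:2308.12719.

\bibitem{Bo} M.~Bohnert, \emph{Area bounds for planar convex bodies containing a fixed number of interior integral points}, arXiv:2305.11485.

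\bibitem{Ka} A.~Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math. 62 (2010).

\bibitem{KKN} A.~Kasprzyk, M.~Kreuzer, B.~Nill, \emph{On the combinatorial classification of toric log del Pezzo surfaces}, LMS J. Comput. Math. 13 (2010).

\bibitem{LZ} J.~Lagarias, G.~Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991).

\bibitem{Ni} B.~Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. 37 (2007).

\bibitem{Ro} M.~Rossi, \emph{The multiplicity of a Mori Dream Space: applications to polar duality and the classification of toric $\mathbb Q$-Fano varieties}, arXiv:2502.13507.

\bibitem{So} K.~Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem{Zo} Y.~Zou, \emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}, arXiv:2407.19870.

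\end{thebibliography}

\end{document}
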